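\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{mathptmx}
\usepackage[top=25mm,bottom=27mm,left=27mm,right=27mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Nzero}{\mathbb N_0}
\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of the Owings sumset theorem]{An elementary proof of the Owings sumset theorem\\ and its weighted form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Lian, Shao, Xiao, Xu, and Zhang recently proved that, given $m,\ell\in\N$ and a $2$-coloring of $\N$, some infinite $B\subseteq\N$ makes the set
\[
\{mx+\ell y:x,y\in B,\ x\le y\}
\]
monochromatic. The case $m=\ell=1$ settled a question of Owings from 1974. We give a short combinatorial proof of the full theorem. It treats all pairs $(m,\ell)$ at once, and the only result it quotes is Ramsey's theorem for pairs.
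\end{abstract}

\maketitle

\section{Introduction}

A basic problem of Ramsey theory is to decide which infinite additive patterns survive when the positive integers are split into finitely many classes. This paper concerns sums in which a summand may be repeated. An \emph{$r$-coloring} of $\N=\{1,2,\ldots\}$ is a function from $\N$ to a set with $r$ elements, and a set on which this function is constant is called \emph{monochromatic}.

\subsection{Owings's question}

By Hindman's theorem \cite{Hindman74}, every finite coloring of $\N$ admits an infinite set whose finite sums of distinct elements all have one color. Owings \cite{Owings74} asked what happens to sums of two elements when they are allowed to coincide.

\medskip
\noindent\textbf{Owings's question.} \emph{Does every $2$-coloring of $\N$ admit an infinite set $B$ for which $B+B=\{x+y:x,y\in B\}$ is monochromatic?}
\medskip

Hindman showed that the answer is negative for three colors \cite[Theorem~2.4]{Hindman79}. For two colors he obtained a positive answer under an extra hypothesis, which holds for instance when one color class contains arbitrarily long intervals \cite[Corollary~2.10]{Hindman79}. The general case was settled in July 2026 by Huang, Lian, Shao, Xiao, Xu, and Zhang.

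\begin{thm}[{\cite[Theorem~1.1]{HLSXXZ}}]\label{main1}
For every $2$-coloring of $\N$ there is an infinite $B\subseteq\N$ such that $B+B$ is monochromatic.
\end{thm}

\subsection{Sumsets in sets with positive density}

Kra, Moreira, Richter, and Robertson \cite{KMRR} proved that a set of positive upper density contains a translate of $\{x+y:x,y\in B,\ x\ne y\}$ for some infinite $B$. Including the doubles $2x$ requires a stronger density assumption, and the thresholds were found by Kousek and Radi\'c \cite{KR}. Kousek later treated the weighted sums $mx+\ell y$ \cite{Kousek25}. His discussion in \cite[Appendix~A]{Kousek26} suggests that density arguments are unlikely to yield Theorem~\ref{main1}.

\subsection{Weighted form}

Theorem~\ref{main1} is the case $m=\ell=1$ of the following result.

\begin{thm}[{\cite[Theorem~1.6]{HLSXXZ}}]\label{main2}
Let $m,\ell\in\N$. For every $2$-coloring of $\N$ there is an infinite $B\subseteq\N$ such that
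\[
(m+\ell)B\cup\{mx+\ell y:x,y\in B,\ x<y\}
\]
is monochromatic.
\end{thm}

The statement fails for three colors, and when $m\ne\ell$ it also fails if $x<y$ is replaced by $x\neq y$; see \cite[Section~5]{HLSXXZ}.

The only earlier proofs known to us are those in \cite{HLSXXZ}. There Theorem~\ref{main1} is derived from Hindman's partial result by means of idempotent ultrafilters and minimal dynamical systems. The proof of Theorem~\ref{main2} needs a weighted version of Hindman's result, maximal equicontinuous factors, a theorem of Auslander on regional proximality, and a separate circle extension argument when $m$ is even.

In this paper we prove Theorem~\ref{main2} directly from Ramsey's theorem and the pigeonhole principle. The proof uses no ultrafilters or dynamics, does not rely on Hindman's result, and makes no case distinction on $m$ and $\ell$.

\subsection*{Organization of the paper}
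Section~\ref{sec2} fixes notation and states Ramsey's theorem. Section~\ref{sec3} contains the proof of Theorem~\ref{main2}, preceded by an outline and an account of the ideas taken from earlier work.

\section{Preliminaries}\label{sec2}

We write $\Nzero=\N\cup\{0\}$. Intervals such as $(u,v]$ are intervals of real numbers. For $A\subseteq\N$ and $d\in\Nzero$, let $A-d=\{n\in\N:n+d\in A\}$.

\subsection{Syndetic sets}

A set $A\subseteq\N$ is \emph{syndetic} if, for some $R\in\N$, any $R$ consecutive positive integers include an element of $A$. Equivalently, $A$ is infinite and the differences between its consecutive elements are bounded.

\begin{lemma}\label{lem:near}
Let $W\subseteq\N$ be syndetic and let $\alpha,D>0$. If $A\subseteq\N$ has an element within distance $D$ of $\alpha w$ for every sufficiently large $w\in W$, then $A$ is syndetic.
\end{lemma}

\begin{proof}
The numbers $\alpha w$, $w\in W$, tend to infinity with bounded gaps. So every large integer lies within a bounded distance of $A$.
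\end{proof}

\subsection{Ramsey's theorem}

\begin{thm}[Ramsey \cite{Ramsey}]\label{thm:Ramsey}
If the two-element subsets of an infinite set are colored with finitely many colors, then there is an infinite subset all of whose two-element subsets have the same color.
\end{thm}

\section{Proof of the weighted theorem}\label{sec3}

Fix $m,\ell\in\N$, and put
\[
k=m+\ell,\qquad \rho=\ell/k\in(0,1).
\]
We argue by contradiction. For the whole of this section, $b:\N\to\{-1,1\}$ is a coloring with the following property:
\begin{equation}\tag{H}\label{H}
\text{for no sequence $x_1<x_2<\cdots$ in $\N$ is $b(mx_i+\ell x_j)$ the same for all $i\le j$.}
\end{equation}
We work with the rescaled coloring
\[
c(n)=b(kn)\qquad(n\in\N).
\]

\medskip
\noindent\textbf{Outline of the proof.}\enspace
We consider sets defined by the colors of finitely many affine functions of $n$, which we call pattern sets. Exchanging the two colors turns such a set $A$ into its mirror $A^*$. By Ramsey's theorem, each large $y\in A$ forces an element of $A^*$ slightly to the right of $\rho y$. Using this twice, we show that a syndetic pattern set has a syndetic mirror, and that when it is split into finitely many pattern sets, one piece is still syndetic.

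We then choose a monochromatic sequence term by term, keeping the set $Q$ of candidates for later terms syndetic. At each step the pigeonhole principle gives $x,x'\in Q$ such that $mx+\ell y$ and $mx'+\ell y$ have opposite colors for a syndetic set of $y\in Q$. One of $x,x'$ can therefore serve as the next term.

\medskip
\noindent\textbf{Comparison with earlier arguments.}\enspace
The rescaling of $b$, the simultaneous use of all its affine samplings, and the role of color reversal are due to Huang et al.\ \cite{HLSXXZ}. Proposition~\ref{prop:key} is a combinatorial counterpart of their Proposition~4.1 and Lemma~A.1. The passage from one scale to the next and back in Lemma~\ref{lem:gaps} adapts the proof of their Proposition~A.2, which they model on Hindman's work \cite{Hindman79}. Dilating a color-reversing shift, as in Lemma~\ref{lem:flip}, has a precursor in their Proposition~3.6, and they too finish with a recursion on nested sets.

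Two steps are new. First, the two-scale argument is applied to every pattern set, where earlier it was applied to the classes of a $2$-coloring. This gives the partition property in Proposition~\ref{prop:regular}. Second, that property lets the pigeonhole argument of Proposition~\ref{prop:extend} replace the analysis of equicontinuous factors.

\subsection{Pattern sets}

A \emph{form} is a map $\phi(n)=sn+r$ with $s\in\N$ and $r\in\Nzero$. For a finite list of forms $\Phi=(\phi_1,\ldots,\phi_q)$, write
\[
c_\Phi(n)=\bigl(c(\phi_1(n)),\ldots,c(\phi_q(n))\bigr)\in\{-1,1\}^q.
\]

\begin{defn}
The \emph{pattern set} determined by $\Phi$ and a set $S\subseteq\{-1,1\}^q$, and its \emph{mirror}, are
\[
A=\{n\in\N:c_\Phi(n)\in S\},\qquad A^*=\{n\in\N:-c_\Phi(n)\in S\}.
\]
\end{defn}

We regard $(\Phi,S)$ as part of the data of $A$, so that $A^*$ is well defined. It is the pattern set determined by $(\Phi,-S)$, and $A^{**}=A$. Complements, finite unions, finite intersections, and translates $A-d$ of pattern sets are again pattern sets: one concatenates the lists of forms, or replaces each $\phi(n)$ by $\phi(n+d)$. Taking the mirror commutes with all of these operations.

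\subsection{A key property of pattern sets}

\begin{prop}\label{prop:key}
For every pattern set $A$ there is a constant $C=C(A)\in\N$ such that
\[
A^*\cap(\rho y,\rho y+C]\neq\emptyset\qquad\text{for all $y\in A$ with $y\ge C$.}
\]
\end{prop}

\begin{proof}
Let $A$ be determined by $(\Phi,S)$, and suppose that no $C$ works. Starting from $y_0=1$ and using the failure of $C=y_{j-1}+1$, choose $y_1<y_2<\cdots$ in $A$ such that $A^*$ misses $(\rho y_j,\rho y_j+y_{j-1}]$ for every $j\geq1$. Then
\[
z_{ij}:=\frac{my_i+\ell y_j}{k}=\rho y_j+(1-\rho)y_i\notin A^*\qquad(1\le i<j).
\]
Pass to a subsequence on which the $y_j$ are congruent modulo $k$, so that $z_{ij}\in\N$, and on which $c_\Phi(y_j)$ has a constant value $u$. By Theorem~\ref{thm:Ramsey} we may also assume that $c_\Phi(z_{ij})$ has a constant value $v$ for $i<j$.

We have $u\in S$ and $-v\notin S$, so $u\ne-v$. As there are only two colors, $u$ and $v$ agree in some coordinate. Let $\phi$ be the corresponding form, let $\gamma$ be the common value, and put $x_j=\phi(y_j)$. This sequence is strictly increasing. Since $\phi$ is affine, $mx_i+\ell x_j=k\phi(z_{ij})$ for $i<j$. Hence
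\[
b(kx_j)=c(\phi(y_j))=\gamma,\qquad b(mx_i+\ell x_j)=c(\phi(z_{ij}))=\gamma\quad(i<j),
\]
contrary to \eqref{H}.
\end{proof}

\subsection{Syndetic pattern sets}

\begin{prop}\label{prop:regular}
The following statements hold.
\begin{enumerate}
\item[(i)] A pattern set is syndetic if and only if its mirror is.
\item[(ii)] If a finite union of pattern sets is syndetic, then so is one of them.
\end{enumerate}
\end{prop}

Both parts rest on a lemma saying that long gaps in a pattern set recur syndetically.

\begin{lemma}\label{lem:gaps}
Let $A$ be a pattern set that is not syndetic. For every sufficiently large $L\in\N$, the set
\[
G=\{a\in\N:A\cap[a,a+L]=\emptyset\}
\]
is syndetic, and $A^*$ misses $[y,y+L]$ for some $y\in\N$.
\end{lemma}

\begin{proof}
The set $G$ is infinite, because $A$ is not syndetic. It is the complement of $\bigcup_{i=0}^L(A-i)$, so it is a pattern set with mirror
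\[
G^*=\{y\in\N:A^*\cap[y,y+L]=\emptyset\}.
\]
Put $C=C(A^*)$, let $L$ be so large that $\rho(L+1)+C\le L$, and put $C'=C(G^*)$. Take any $a\in G$ with $a\ge\max(C,C')$, and let $y=\lceil a/\rho\rceil$. Then $y\ge a$ and
\[
a\le\rho y<a+\rho.
\]

If there were some $y'\in A^*\cap[y,y+L]$, then by Proposition~\ref{prop:key}, applied to $A^*$, the set $A$ would meet
\[
(\rho y',\rho y'+C]\subseteq(a,a+\rho(L+1)+C]\subseteq(a,a+L].
\]
This is impossible since $a\in G$. Thus $y\in G^*$, which proves the second assertion.

Now Proposition~\ref{prop:key}, applied to $G^*$, shows that $G$ meets
\[
(\rho y,\rho y+C']\subseteq(a,a+C'+1].
\]
So every large element of the infinite set $G$ is followed by another within distance $C'+1$. Hence $G$ is syndetic.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regular}]
(i) If $A$ is not syndetic, then by Lemma~\ref{lem:gaps} the set $A^*$ misses arbitrarily long intervals, so it is not syndetic either. The converse follows from $A^{**}=A$.

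(ii) By induction it suffices to treat two pattern sets $A$ and $E$. Suppose that $A\cup E$ is syndetic and $A$ is not. Take $L$ so large that Lemma~\ref{lem:gaps} applies and $A\cup E$ meets $[a,a+L]$ for every $a\in\N$. Then $E$ meets $[a,a+L]$ for every $a$ in the syndetic set $G$. By Lemma~\ref{lem:near}, $E$ is syndetic.
\end{proof}

\subsection{The extension step}

The next proposition supplies one further term of a monochromatic sequence.

\begin{prop}\label{prop:extend}
Let $Q$ be a syndetic pattern set and let $\gamma\in\{-1,1\}$. There are arbitrarily large $x\in Q$ for which the pattern set
\[
Q[x]=\{y\in Q:c(mx+\ell y)=\gamma\}
\]
is syndetic.
\end{prop}

For its proof we find a number $d$ such that each of the shifts $d,2d,\ldots,Nd$ reverses the colors on many long intervals.

\begin{lemma}\label{lem:flip}
For every $N\in\N$ there are $d\in\N$ and a syndetic set $W$ such that
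\begin{equation}\label{eq:flip}
c(jw+i+jd)=-c(jw+i)\qquad(w\in W,\ 1\le j\le N,\ 0\le i\le N).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi$ list the forms $n\mapsto jn+i$ with $1\le j\le N$ and $0\le i\le N$. The level sets of $c_\Phi$ are finitely many pattern sets covering $\N$. By Proposition~\ref{prop:regular}, one of them, say $A=\{n:c_\Phi(n)=u\}$, is syndetic, and so is $A^*=\{n:c_\Phi(n)=-u\}$. Hence, for some $D\in\N$,
\[
A=\bigcup_{d=1}^{D}\bigl(A\cap(A^*-d)\bigr).
\]
By Proposition~\ref{prop:regular}(ii), $W=A\cap(A^*-d)$ is syndetic for some $d\geq1$. Every $w\in W$ satisfies $c_\Phi(w+d)=-c_\Phi(w)$, which is \eqref{eq:flip}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:extend}]
Choose $R$ such that any $R$ consecutive positive integers include an element of $Q$. Let $d$ and $W$ be given by Lemma~\ref{lem:flip} with $N=kR$, and let $K\in\N$ be arbitrary.

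For each $t\in\{0,\ldots,R\}$, choose $r_t\in\{0,\ldots,R-1\}$ with $K+td+r_t\in Q$. Two of the $r_t$ are equal. This gives $x,x'\in Q$ with $x\ge K$ and $x'=x+ed$, where $1\le e\le R$. Put $j=me$, so that $1\le j\le N$ and $mx'=mx+jd$.

Let $w\in W$ satisfy $jw>mx$. The integers $y$ with
\[
jw\le mx+\ell y<jw+\ell R
\]
are $R$ consecutive positive integers, so one of them lies in $Q$. For this $y$ we have $mx+\ell y=jw+i$ with $0\le i\le N$, and $mx'+\ell y=jw+i+jd$. By \eqref{eq:flip},
\[
c(mx'+\ell y)=-c(mx+\ell y).
\]
One of these two colors is $\gamma$, so $y\in Q[x]\cup Q[x']$. Moreover $|y-jw/\ell|\le mx+R$, a bound independent of $w$. By Lemma~\ref{lem:near}, $Q[x]\cup Q[x']$ is syndetic, and by Proposition~\ref{prop:regular}(ii), so is $Q[x]$ or $Q[x']$. Since $x'>x\ge K$, the proposition follows.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
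Suppose that the theorem fails for $(m,\ell)$. Then some coloring $b$ satisfies \eqref{H}, and the results above apply to it. By Proposition~\ref{prop:regular}(ii), there is a color $\gamma$ for which the pattern set
\[
Q_0=\{y\in\N:c(ky)=\gamma\}
\]
is syndetic. Using Proposition~\ref{prop:extend} repeatedly, choose $x_1<x_2<\cdots$ such that, for every $j\ge1$,
\[
x_j\in Q_{j-1}\qquad\text{and}\qquad Q_j:=Q_{j-1}[x_j]\ \text{is a syndetic pattern set.}
\]
The sets $Q_j$ decrease. Since $x_j\in Q_0$, we have $c(kx_j)=\gamma$. For $i<j$ we have $x_j\in Q_i$, and so $c(mx_i+\ell x_j)=\gamma$. Therefore
\[
b\bigl(m(kx_i)+\ell(kx_j)\bigr)=c(mx_i+\ell x_j)=\gamma\qquad(i\le j),
\]
and the sequence $(kx_j)$ contradicts \eqref{H}.
\end{proof}

\end{document}
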